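\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thm-restate}

\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}[1]{\langle #1 \rangle}

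\title{Linear constraint loops under commutative updates:\\ periodic linear programming is highly undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given rational polyhedra $\mR_1, \ldots, \mR_k \subset \R^d \times \R^d$, is there a map $\bx \colon \N^k \to \R^d$ such that $(\bx(\bn), \bx(\bn + \be_i)) \in \mR_i$ for all $\bn$ and $i$?
This is a non-termination problem for loops with $k$ commutative updates specified by linear constraints.
It is also the feasibility problem for periodic linear programs, the convex analogue of the domino problem.
The case $k = 1$ has recently been shown decidable.
We prove that for $k = 2$ the problem is undecidable, and in fact $\Sigma^1_1$-complete, both on $\N^2$ and on $\Z^2$ and with $d$ fixed.
In contrast, for every $k$ one can decide whether all finite boxes admit a solution.
The main difficulty is that solutions can be averaged over translations, which erases any pattern on the scale of the lattice.
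We show that linear inequalities can nevertheless force an oscillation on a logarithmic scale, by imitating an optimal control problem whose solution switches infinitely often.
This oscillation then serves as a clock for encoding computations.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about loops over the real numbers that have several branches, each described by linear inequalities.
Let $\mR_1, \ldots, \mR_k \subset \R^d \times \R^d$ be closed convex polyhedra with rational coefficients, and let $\be_1, \ldots, \be_k$ be the standard basis of $\Z^k$.
We ask whether there is a map $\bx \colon \N^k \to \R^d$ with
\begin{equation}\label{eq:grid}
\big(\bx(\bn), \bx(\bn + \be_i)\big) \in \mR_i \qquad \text{for all } \bn \text{ and all } i = 1, \ldots, k.
\end{equation}
Such a map certifies that the loop
\begin{equation}\label{eq:loop}
\textit{while true do } \big(\bx :\in \mR_1(\bx) \textit{ or } \cdots \textit{ or } \bx :\in \mR_k(\bx)\big)
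\end{equation}
can run forever along every sequence of branches, with updates that commute: the state depends only on how often each branch has been taken.
Here $\bx :\in \mR_i(\bx)$ replaces $\bx$ by some $\bx'$ with $(\bx, \bx') \in \mR_i$, and stops the loop if there is none.

Two lines of work lead to this problem.
The first concerns a single branch.
For an affine update and a polyhedral guard, termination was shown decidable by Tiwari~\cite{tiwari} over $\R$, by Braverman~\cite{braverman} over $\Q$, and by Hosseini, Ouaknine and Worrell~\cite{how} over $\Z$.
For a general polyhedron $\mR_1$ one speaks of a \emph{linear constraint loop}.
Termination of these loops was a long-standing problem (see the survey~\cite{survey}).
Over $\R$ it was solved for $d = 2$ in~\cite{glow}, and recently for all $d$ by Karimov, Ouaknine and Worrell~\cite{kow}.
Thus~\eqref{eq:grid} is decidable when $k = 1$.

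The second line concerns several commuting branches.
If $\mR_i = \{(\bx, A_i \bx) \mid \bx \in \mC\}$ for commuting matrices $A_i$, then the solutions of~\eqref{eq:grid} are the orbits contained in $\mC$.
Dong~\cite{dong} proved that the existence of a non-zero such orbit is decidable when the $A_i$ are invertible and $\mC$ is a polyhedral cone.
His proof combines linear programming duality with a theorem of Einsiedler, Mouat and Tuncel~\cite{emt} on modules over polynomial rings.
He pointed out homogeneity and commutativity as the two hypotheses that one would like to remove.
Commutativity is easily seen to be necessary (Proposition~\ref{prop:noncomm}).
The deeper question is how far commutativity and convexity suffice, and~\eqref{eq:grid} is the setting that contains both lines of work.

Problem~\eqref{eq:grid} is also a basic question about linear programming.
It asks whether an infinite linear program that is invariant under translations is feasible, and it makes equal sense on $\Z^k$.
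Programs with one periodic direction go back at least to Orlin~\cite{orlin}.
With $k = 2$ and finite relations in place of polyhedra, \eqref{eq:grid} is the domino problem, which is undecidable by Berger's theorem~\cite{berger}.
On the other hand, several tractable constraint problems, such as 2-SAT, have decidable periodic versions~\cite{freedman,chen}.
There is good reason to expect the same of linear programming.
Any average of finitely many translates of a solution is a solution, so a tiling cannot be enforced.
If there is a bounded solution, then averaging over large boxes gives a constant one (see~\cite{lh} for $k = 1$).
Moreover, the method of~\cite{dong} decides whether~\eqref{eq:grid} can be satisfied on every finite box (Proposition~\ref{prop:finite}); for dominoes this question is already undecidable.

Our main result (Theorem~\ref{thm:main}) is that this expectation fails as badly as it can.
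For $k = 2$ and some fixed $d$, Problem~\eqref{eq:grid} is $\Sigma^1_1$-complete, on $\N^2$ as well as on $\Z^2$.
So it lies outside the arithmetical hierarchy and is strictly harder than the domino problem.
It has the complexity of Harel's recurring dominoes~\cite{harel}, although it involves no initial value, recurrence condition, strict inequality, disjunction or integrality constraint.
In particular, no effective proof system is sound and complete for either feasibility or infeasibility.
By~\cite{kow}, the value $k = 2$ is optimal for~\eqref{eq:grid}.
To our knowledge, undecidability was not known for any $k$.

Since averaging destroys all information on the scale of the lattice, we store information in the asymptotic behaviour of a solution.
Linear constraints can define a polynomial up to terms of lower order.
With polynomials as error bounds, we can copy slowly varying functions from one coordinate axis to the other along algebraic curves.
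This gives linear inequalities between periodic functions of the logarithm of a coordinate.
Those inequalities are still invariant under averaging, now over a circle.
The key step breaks this last symmetry.
We use a convex control problem whose only solution switches at the times $7^{-j}$.
Such behaviour is known as \emph{chattering}; it was discovered by Fuller~\cite{fuller}, see also~\cite{robbins,zb}.
We solve a rescaled copy of this problem on every column of the grid and read off the result along the curve $a^8 = b^9$.
This forces a specific non-constant periodic function, with whose help we embed a binary tree in the circle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Periodic linear programs}
Let $\N = \{0, 1, 2, \ldots\}$, and let $\Omega$ be $\N^k$ or $\Z^k$.
A \emph{field} is a function $F \colon \Omega \to \R$.
The ring $\R[X_1, \ldots, X_k]$ acts on fields by $(X_i F)(\bn) = F(\bn + \be_i)$.
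We write $\Delta_i = X_i - 1$.
A \emph{periodic program} in the unknown fields $F_1, \ldots, F_n$ is a system
\begin{equation}\label{eq:program}
P_{j1} F_1 + \cdots + P_{jn} F_n \leq c_j, \qquad j = 1, \ldots, m,
\end{equation}
with $P_{ji} \in \Q[X_1, \ldots, X_k]$ and $c_j \in \Q$.
A solution on $\Omega$ must satisfy~\eqref{eq:program} at every point of $\Omega$.
A solution on $\Z^k$ restricts to one on $\N^k$.
Equations, and inequalities of the form $|F| \leq G$, are abbreviations for pairs of inequalities.

System~\eqref{eq:grid} is a periodic program.
Conversely, let $D$ bound the degrees in~\eqref{eq:program}, and let $\bx(\bn)$ list the values $F_i(\bn + \bmm)$ for all $i$ and all $\bmm \in \{0, \ldots, D\}^k$.
Let $\mR_l$ say that its first argument satisfies the inequalities~\eqref{eq:program}, and that its two arguments agree where boxes at offset $\be_l$ overlap.
This puts~\eqref{eq:program} in the form~\eqref{eq:grid}, with $d = n(D+1)^k$.

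\subsection{The class $\Sigma^1_1$}
A set of integers is in $\Sigma^1_1$ if it is defined by an arithmetical formula preceded by an existential quantifier over functions $\N \to \N$.
We use the following results of Kleene~\cite[Chapter~16]{rogers}.
There is a uniformly computable family of trees $T_e \subset \N^*$ such that the set of $e$ for which $T_e$ has an infinite branch is $\Sigma^1_1$-complete.
The family can be taken to include a tree that has an infinite branch but no hyperarithmetical one.

By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{mat}, every recursively enumerable relation on $\N$ is the projection of the set of zeros in $\N$ of an integer polynomial.
Apply this to the relation ``$s'$ codes a node of $T_e$ whose parent has code $s$'', and group $s$ with the projected variables into a tuple $\bn \in \N^h$.
We obtain one integer polynomial $P$ such that $T_e$ has an infinite branch if and only if there are $\bn_0, \bn_1, \ldots \in \N^h$ with
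\begin{equation}\label{eq:chain}
P(e, \bn_i, \bn_{i+1}) = 0 \qquad \text{for all } i \in \N.
\end{equation}
A branch can be computed from any such sequence.

\section{Overview of the reduction}\label{sec:overview}

The reduction passes through two intermediate problems, one on the binary tree and one on the circle.
We write $\emptyset$ for the empty word.

A \emph{tree program} consists of rational polyhedra $\mK_0 \subset \R^n$ and $\mK \subset \R^{3n}$.
A solution is a map $\bx \colon \{0,1\}^* \to [-1,1]^n$ such that
\[
\bx(\emptyset) \in \mK_0, \qquad \big(\bx(w), \bx(w0), \bx(w1)\big) \in \mK \quad \text{for all } w,
\]
and whose first coordinate satisfies $x_1(w) \geq 0$ for all $w$ and $x_1(w) \to 0$ as $|w| \to \infty$.

\begin{restatable}{prop}{proptree}\label{prop:tree}
Given $e$, one can compute a tree program that has a solution if and only if $T_e$ has an infinite branch.
\end{restatable}

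To state the second problem we need the clock.
All decimal numbers in this paper are exact.
Define $\xi \colon \R \to \R$ by $\xi(s) = 0$ for $s \leq 0$ and
\begin{equation}\label{eq:xi}
\xi(s) = \tfrac12 (s - 0.7)(s - 2.8) \quad (1 \leq s \leq 7), \qquad \xi(7s) = -49\, \xi(s) \quad (s > 0).
\end{equation}
The quadratic has values $-0.27$ and $13.23 = 49 \cdot 0.27$ at $1$ and $7$, and slopes $-0.75$ and $5.25 = 7 \cdot 0.75$.
Hence $\xi$ is well defined and continuously differentiable, and $\xi'' = (-1)^j$ on $(7^j, 7^{j+1})$ for all $j \in \Z$.
The \emph{clock} is the function
\[
\kappa(t) = 49^{t}\, \xi'(49^{-t}).
\]
It is Lipschitz and has period $1$.
We also put
\[
\Lambda = 7^{16} = 49^8, \qquad \ell(y) = \log_\Lambda y.
\]

A \emph{circle program} has as unknowns Lipschitz functions $\varphi_1, \ldots, \varphi_n \colon \R \to \R$ of period $1$, where $n \geq 2$.
It consists of finitely many inequalities
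\begin{equation}\label{eq:circle}
\sum_j c_j\, \theta_j\big(m_j t + \ell(r_j)\big) \leq 0 \qquad \text{for all } t \in \R,
\end{equation}
where $\theta_j \in \{1, \kappa, \varphi_1, \ldots, \varphi_n\}$, $c_j \in \Q$, $m_j \in \{1, 8\}$ and $r_j \in \Q_{>0}$.
One of these inequalities is $\varphi_2 \geq 0$.
A solution must also satisfy the \emph{decay condition}
\begin{equation}\label{eq:decay}
\limsup_{L \to \infty} \ \max_{t} \big(L \varphi_1(t) - L^2 \varphi_2(t)\big) \leq 0.
\end{equation}

\begin{restatable}{prop}{propcircle}\label{prop:circle}
Given a tree program, one can compute a circle program that has a solution if and only if the tree program has one.
\end{restatable}

Propositions~\ref{prop:tree} and~\ref{prop:circle} are proved in Section~\ref{sec:tree}.
The main step is the next proposition.
It is proved in Section~\ref{sec:grid}, after preparations in Sections~\ref{sec:poly} and~\ref{sec:clock}.

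\begin{restatable}{prop}{propgrid}\label{prop:grid}
Given a circle program, one can compute a periodic program with $k = 2$ such that the following are equivalent:
\begin{enumerate}[(i)]
\item The circle program has a solution.
\item The periodic program has a solution on $\Z^2$.
\item The periodic program has a solution on $\N^2$.
\end{enumerate}
\end{restatable}

Together these give our main result.

\begin{thrm}\label{thm:main}
There is $d \in \N$ for which the following problem is $\Sigma^1_1$-complete, and in particular undecidable: given rational polyhedra $\mR_1, \mR_2 \subset \R^d \times \R^d$, decide whether some map $\bx \colon \N^2 \to \R^d$ satisfies~\eqref{eq:grid}.
The same holds with $\Z^2$ in place of $\N^2$.
\end{thrm}
\begin{proof}
A solution is a countable family of reals that satisfies a computable list of inequalities, so both problems are in $\Sigma^1_1$.
Hardness follows by composing Propositions~\ref{prop:tree}, \ref{prop:circle} and~\ref{prop:grid} and writing the resulting program in the form~\eqref{eq:grid}.
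In these constructions $e$ affects only the values of some coefficients.
The number of fields and the bound on the degrees in~\eqref{eq:program} do not depend on $e$, and hence neither does $d$.
\end{proof}

The reduction also shows that no effective bound on the growth of solutions is possible.

\begin{cor}\label{cor:growth}
There is an instance of~\eqref{eq:grid} with $k = 2$ that has a solution, but has no solution satisfying $\|\bx(\bn)\| \leq B(\bn)$ for a computable, or even hyperarithmetical, function $B \colon \N^2 \to \N$.
\end{cor}
\begin{proof}
Take the instance built from a tree $T_e$ that has infinite branches but no hyperarithmetical one.
The solutions bounded by $B$ form a set that is effectively compact relative to $B$.
If this set is non-empty, then by K\"onig's lemma it has an element that is arithmetical in $B$.
In the proofs below, a solution of the tree program is obtained from a solution of the periodic program by taking limits, and a branch of $T_e$ is then obtained by testing these limits for positivity.
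So $T_e$ has a branch that is arithmetical in $B$, and $B$ is not hyperarithmetical.
\end{proof}

\section{From trees to circle programs}\label{sec:tree}

\proptree*
\begin{proof}
Call a word \emph{bad} if it has the form $1^{n_1} 0 \cdots 1^{n_{2h}} 0$ with $P(e, n_1, \ldots, n_{2h}) \neq 0$.
We first construct rational matrices $A_0, A_1$ and vectors $\balpha, \bbeta$ such that $\balpha^\top A_v \bbeta$ is positive when $v$ is bad and zero otherwise.
Here $A_v = A_{v_1} \cdots A_{v_l}$ for $v = v_1 \cdots v_l$.

The space of row vectors consists of copies, numbered $0, \ldots, 2h$, of the space of polynomials in $n_1, \ldots, n_{2h}$ of degree at most $2 \deg P$.
The vector $\balpha^\top$ is $P(e, \cdot)^2$ in copy $0$.
On copy $j < 2h$, the matrix $A_1$ substitutes $n_{j+1} + 1$ for $n_{j+1}$, and $A_0$ moves the polynomial to copy $j + 1$.
Both matrices annihilate copy $2h$, and $\bbeta$ evaluates copy $2h$ at the origin.
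This has the required property.
After multiplying by positive rationals we may assume $\|A_0\|_\infty, \|A_1\|_\infty \leq \frac14$, $\|\bbeta\|_\infty \leq \frac12$ and $\|\balpha\|_1 \leq 1$.

The tree program has a first coordinate $x$, coordinates $\pi_i$ for $i \in \Z/h\Z$, and a block of coordinates $\by$.
At the root we require $x = \pi_0 = 1$ and $\pi_i = 0$ for $i \neq 0$.
At each $w$ we require
\begin{align*}
x(w) &= 2 x(w0) + x(w1), & \pi_{i+1}(w0) &= \pi_i(w1) = \pi_i(w), \\
\by(w) &= x(w) \bbeta + A_0 \by(w0) + A_1 \by(w1), & \balpha^\top \by(w) &\leq 1 - \pi_0(w).
\end{align*}
Thus $\pi_0(w)$ is $1$ if the number of zeros in $w$ is divisible by $h$, and is $0$ otherwise.
For any $x$ with values in $[0,1]$, the equation for $\by$ has the unique bounded solution $\by(w) = \sum_v x(wv) A_v \bbeta$, and $\|\by(w)\|_\infty \leq 1$.
The last inequality therefore says exactly this:
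\begin{equation}\label{eq:bad}
\pi_0(w) = 1 \text{ and } v \text{ is bad} \implies x(wv) = 0.
\end{equation}

Suppose~\eqref{eq:chain} has a solution.
List the entries of $\bn_0, \bn_1, \ldots$ as $n_1, n_2, \ldots$, and form the infinite word $1^{n_1} 0 1^{n_2} 0 \cdots$.
Put $x(w) = 2^{-j}$ if $w$ is a prefix of this word containing $j$ zeros, and $x(w) = 0$ if $w$ is not a prefix.
Then the equation for $x$ and~\eqref{eq:bad} hold, and $x(w) \to 0$.

Conversely, take a solution of the tree program.
If $x(w) > 0$ then $x(w 1^n 0) > 0$ for some $n$.
Indeed, otherwise $x(w 1^n) = x(w)$ for all $n$, whereas $x(w1^n) \to 0$.
Starting from the root, we obtain $n_1, n_2, \ldots$ such that $x(1^{n_1} 0 \cdots 1^{n_j} 0) > 0$ for all $j$.
By~\eqref{eq:bad}, the consecutive blocks of length $h$ of this sequence satisfy~\eqref{eq:chain}.
\end{proof}

The clock is needed for one purpose only: to restrict an inequality to an arc of the circle.

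\begin{lem}\label{lem:gate}
Let $J \subset \R/\Z$ be a closed arc of length less than $\frac12$, and let $J' \supset J$ be an open arc.
There is a function $\chi \geq 0$ that vanishes on $J$, is positive outside $J'$, and is a rational linear combination of $1$ and of functions $\kappa(t + \ell(r))$ with $r \in \Q_{>0}$.
\end{lem}
\begin{proof}
For a rational $\rho \in (1,7)$, and with $s = 49^{-t}$, put
\[
\chi_\rho(t) = \frac1s \int_s^{\rho s} (1 - \xi'') = \rho - 1 + \kappa(t) - \rho\, \kappa\big(t + \ell(\rho^{-8})\big).
\]
This function is non-negative.
It vanishes exactly when $[s, \rho s] \subset [49^j, 7 \cdot 49^j]$ for some $j$, that is, on a closed arc of length $\log_{49}(7/\rho)$.
These lengths are dense in $[0, \frac12]$, and the numbers $\ell(r)$ are dense in $\R$.
So we can take $\chi(t) = \chi_\rho(t + \ell(r))$ for suitable $\rho$ and $r$.
\end{proof}

\propcircle*
\begin{proof}
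We first normalize the tree program.
Include the bounds $|x_i(w)| \leq 1$ and $x_1(w) \geq 0$ among the inequalities of $\mK$.
Add two coordinates, together with equations that force their values to be $1$ and $8^{-|w|}$.
Use the former to make all inequalities of $\mK$ homogeneous, so that $\mK$ becomes a cone.
Renumber the coordinates so that the latter is $x_2$.

Let $I_\emptyset = [0.3, 0.4]$ and $I_{w\sigma} = (I_w + \sigma)/8$ for $\sigma \in \{0,1\}$.
The two maps $t \mapsto (t + \sigma)/8$ send $[0, 0.4]$ onto $[0, 0.05]$ and $[0.125, 0.175]$.
Hence the intervals $I_w$ are pairwise disjoint subsets of $[0, 0.4]$.
Let $t_w$ be the midpoint of $I_w$.
For a vector $\bphi$ of unknown functions, consider the conditions
\begin{align}
\bphi(t) &\in \mK_0 && \text{for } t \in J_0 = \{0.35\}, \label{eq:root} \\
\big(\bphi(8t),\ 8 \bphi(t),\ 8 \bphi(t + \tfrac18)\big) &\in \mK && \text{for } t \in J_1 = [0, 0.05]. \label{eq:step}
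\end{align}
Note that $\frac18 = \ell(49)$.
Put $J_0' = (0.33, 0.37)$ and $J_1' = (-0.01, 0.06)$, and let $\chi_0, \chi_1$ be given by Lemma~\ref{lem:gate} for these two pairs of arcs.
Each of~\eqref{eq:root} and~\eqref{eq:step} is a list of affine inequalities $E(t) \leq 0$ for $t \in J_i$.
The circle program consists of $\varphi_2 \geq 0$ and the inequalities $E(t) \leq C \chi_i(t)$ for all $t$.
We choose the rational number $C$ so large that these hold outside $J_i'$ whenever $\|\bphi\|_\infty \leq 1$.
As $\chi_0$ and $\chi_1$ are fixed functions, such a $C$ is computable.

Suppose $\bphi$ solves the circle program.
Then~\eqref{eq:root} and~\eqref{eq:step} hold.
Put $\bx(w) = 8^{|w|} \bphi(t_w)$.
Taking $t = t_\emptyset$ in~\eqref{eq:root} and $t = t_{w0}$ in~\eqref{eq:step} shows that $\bx$ satisfies all inequalities of the tree program.
Suppose $x_1(w) \geq \delta > 0$ for arbitrarily long words $w$.
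For $L = 8^{|w|} \delta / 2$ we then have $L \varphi_1(t_w) - L^2 \varphi_2(t_w) \geq \delta^2/4$, contrary to~\eqref{eq:decay}.
So $x_1(w) \to 0$.

Conversely, suppose $\bx$ solves the tree program.
Let $\beta_\emptyset$ be a Lipschitz function with values in $[0,1]$ that is supported in $I_\emptyset$ and equals $1$ on $J_0'$.
Put $\beta_{w\sigma}(t) = \beta_w(8t - \sigma)$, and define $\bphi$ on $[0,1]$ by
\[
\bphi = \sum_w 8^{-|w|}\, \bx(w)\, \beta_w.
\]
The summands have disjoint supports and a common Lipschitz constant, and $\bphi(0) = \bphi(1) = 0$.
So the periodic extension of $\bphi$ is Lipschitz.
Clearly $\|\bphi\|_\infty \leq 1$, $\varphi_2 \geq 0$, and~\eqref{eq:root} holds on all of $J_0'$.
For $t \in I_{w0}$, the triple in~\eqref{eq:step} is a non-negative multiple of $(\bx(w), \bx(w0), \bx(w1))$.
For all other $t \in J_1'$ it is zero.
Hence~\eqref{eq:step} holds on all of $J_1'$, and every inequality of the circle program is satisfied.

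Finally, on $I_w$ we have $L \varphi_1 - L^2 \varphi_2 = (c\, x_1(w) - c^2) \beta_w$ with $c = 8^{-|w|} L$.
This is at most $x_1(w)^2/4$, and it can be positive only if $8^{|w|} > L$.
Outside the intervals $I_w$ it is zero.
This proves~\eqref{eq:decay}.
\end{proof}

\section{Polynomials in periodic programs}\label{sec:poly}

In Sections~\ref{sec:poly} to~\ref{sec:grid} we have $k = 2$, and points are written $(a, b)$.
A \emph{function of $a$} is a field subject to $\Delta_2 F = 0$, and a \emph{function of $b$} is a field subject to $\Delta_1 F = 0$.
For each group of constraints we prove two statements: (i) describes every solution on $\N^2$, and (ii) exhibits the intended solution on $\Z^2$.
Implied constants may depend on the solution, but not on $a$ or $b$.

For $p \in \Q[a,b]$, the symbol $[p]$ in a constraint stands for a new field that is required to lie in the real \emph{affine} hull of the translates of $p$ by $\Z^2$.
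The symbol $\spn{p}$ stands for a new field that is required to lie in their \emph{linear} span.
We use $\spn{2^{-a} p}$ and $\spn{2^{-b} p}$ in the same way.

These requirements can be expressed by a periodic program.
Let $D = \deg p$.
The equations $\Delta_1^{D+1} F = \Delta_2^{D+1} F = 0$ say that $F$ is a polynomial of degree at most $D$ in each variable.
Such an $F$ is determined by its values on $\{0, \ldots, D\}^2$.
So membership in the hull or the span amounts to a computable system of rational linear equations in these values.
Since the hull and the span are invariant under translation, we may impose this system at every point.
For the factors $2^{-a}$ and $2^{-b}$, replace $\Delta_1$ by $2X_1 - 1$ or $\Delta_2$ by $2X_2 - 1$.

We will use three evident properties.
First, $[p] - p$ is a polynomial of total degree less than $\deg p$.
Second, the fields $[p]$ and $\spn{p}$ are bounded at each point by a constant times the maximum of $|p|$ within a bounded distance of that point.
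Third, in constructing a solution we may take $[p] = p$ and $\spn{p} = Cp$ for any real $C$.

The next lemma multiplies a function of one variable by a power of the other.
It also holds with $a$ and $b$ exchanged.

\begin{lem}\label{lem:product}
Let $G$ be a function of $b$, and let $m \geq 1$ and $N \geq 0$ be integers.
Consider the constraints
\[
\Delta_1^m F = m!\, G, \qquad |F| \leq \spn{(1 + a^2)^m b^N} + \spn{(1 + a^2)^m 2^{-b}}.
\]
\begin{enumerate}[(i)]
\item Every solution on $\N^2$ satisfies $F(a,b) = a^m G(b) + O(a^{m-1} b^N)$ for $a, b \geq 1$.
\item If $G(b) = O((1 + |b|)^N)$ on $\Z$, then the constraints can be satisfied on $\Z^2$ with $F = a^m G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For fixed $b$, the function $F(\cdot, b)$ is a polynomial of degree at most $m$ in which $a^m$ has the coefficient $G(b)$.
Its values at $a = 0, \ldots, m$ are $O(b^N)$, and hence so are all its coefficients.

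(ii) Choose the multiple in the first bracket so that the bound holds for $b \geq 1$.
Then choose a positive multiple in the second so that it also holds for $b \leq 0$.
\end{proof}

The next lemma restricts a field to a curve.
Let $p \geq q \geq 1$ and $2p \leq N \leq 19$ be integers, let $r \in \Q_{>0}$, and put
\[
\gamma(b) = (r b^p)^{1/q}, \qquad \omega(a,b) = b^{N + 1 - 2p} (a^q - r b^p)^2 + b^{N-1}.
\]
A \emph{sample of order $N$} of a field $F$ \emph{along} $\gamma$ is a new function $G$ of $b$, subject to
\begin{equation}\label{eq:sample}
|F - G| \leq \spn{\omega} + \spn{(1 + a^2)^{10}\, 2^{-b}} + \spn{(1 + b^2)^{10}\, 2^{-a}}.
\end{equation}

\begin{lem}\label{lem:sample}
\leavevmode
\begin{enumerate}[(i)]
\item Every solution of~\eqref{eq:sample} on $\N^2$ satisfies $G(b) = F(a,b) + O(b^{N-1})$ whenever $b \geq 1$ and $|a - \gamma(b)| \leq 1$.
\item Suppose $F = O((1 + |a| + |b|)^{20})$ on $\Z^2$, and $F(a,b) = b^N h_b(a/\gamma(b))$ for $a, b \geq 1$.
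Suppose that, uniformly in $b$, the function $h_b$ is Lipschitz on $[\frac12, 2]$ and $h_b(z) = O(1 + z^{2q})$ for $z > 0$.
Then~\eqref{eq:sample} can be satisfied on $\Z^2$ with $G(b) = b^N h_b(1)$ for $b \geq 1$ and $G(b) = 0$ for $b \leq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $p \geq q$, at points within a bounded distance of $(\gamma(b), b)$ the polynomial $a^q - r b^p$ is $O(\gamma(b)^{q-1} + b^{p-1}) = O(b^{p-1})$.
So $\omega = O(b^{N-1})$ at these points.
The other two terms of~\eqref{eq:sample} tend to zero there as $b \to \infty$.

(ii) Let $a, b \geq 1$, and put $z = a/\gamma(b)$ and $\delta = z^q - 1$.
Treating $z \in [\frac12, 2]$ and $z \notin [\frac12, 2]$ separately gives $h_b(z) - h_b(1) = O(|\delta| + \delta^2)$.
On the other hand, $\omega / b^N = r^2 b \delta^2 + 1/b$ is at least $2 r |\delta|$ and at least $r^2 \delta^2$.
Hence $|F - G| \leq C \omega$ for $a, b \geq 1$ and some constant $C$.
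Where $a \leq 0$ or $b \leq 0$, large positive multiples of the other two terms dominate $|F - G| + C|\omega|$, because $\deg \omega \leq 20$.
\end{proof}

\section{Constructing the clock}\label{sec:clock}

We first show that $\xi$ is determined on $[0,1]$, in a stable way, by convex conditions.
On $[1,7]$ we have
\[
\xi(s) + \tfrac{9}{32} s^2 = \tfrac{25}{32} (s - 1.12)^2,
\]
while $\xi(s) - \frac{9}{32} s^2$ is convex and is negative at both endpoints.
By~\eqref{eq:xi} it follows that
\begin{equation}\label{eq:contact}
|\xi(s)| \leq \tfrac{9}{32} s^2 \ \text{ for all } s, \qquad \xi(s_j) = -(-1)^j \tfrac{9}{32} s_j^2 \ \text{ for } s_j = 1.12 \cdot 7^{-j}.
\end{equation}

\begin{lem}\label{lem:stable}
Let $0 < \varepsilon \leq 1$, and let $g \colon [0,1] \to \R$ have a $1$-Lipschitz derivative with $g'(0) = 0$.
Suppose that
\[
|g(s)| \leq \tfrac{9}{32} s^2 + \varepsilon \ \text{ on } [0,1], \qquad |g(1) - \xi(1)| \leq \varepsilon, \qquad \int_0^1 s |g(s)|\, ds \leq \int_0^1 s |\xi(s)|\, ds + \varepsilon.
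\]
Then $|g' - \xi'| \leq C \varepsilon^{1/4}$ on $[0,1]$, where $C$ is an absolute constant.
\end{lem}
\begin{proof}
We construct a dual certificate $y$.
On $[1,7]$ let $y$ be the continuous function with $y(1) = 0$, $y'(1) = 0.2806$ and, in the sense of measures,
\[
y'' = -s \sgn \xi(s) + 3.13\, \delta_{1.12},
\]
where $\delta_{1.12}$ is the unit mass at $1.12$.
The density $-s \sgn \xi(s)$ equals $s$ on $(1, 2.8)$ and $-s$ on $(2.8, 7)$.
Its integral is $-17.16$, and its integral against $7 - s$ is $-20.088$.
Therefore
\begin{align*}
y(7) &= 6 \cdot 0.2806 + 5.88 \cdot 3.13 - 20.088 = 0, \\
y'(7) &= 0.2806 + 3.13 - 17.16 = -49 \cdot 0.2806.
\end{align*}
The function $y$ is convex and increasing on $[1, 2.8]$, and concave on $[2.8, 7]$.
Hence $y(s) \geq c \min(s - 1, 7 - s)$ for some $c > 0$.

Extend $y$ to $(0,7]$ by $y(7s) = -343\, y(s)$.
By the two equations above, neither $y$ nor $y'$ jumps at a power of $7$.
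Both $y$ and $y'$ tend to $0$ at $0$, and on $(0,1)$ we have
\[
y'' = -s \sgn \xi(s) + 3.13 \sum_{j \geq 1} (-49)^{-j} \delta_{s_j}.
\]
On $(7^{-j}, 7^{1-j})$ the sign of $y$ is $(-1)^j = \xi''$, and $|y|$ is at least $c\, 49^{-j}$ times the distance to the nearer endpoint.

Put $u = g - \xi$.
Since $|g''| \leq 1$, we have $y u'' = -|y|\,|u''|$ almost everywhere.
Integrating by parts twice, and using $y(1) = 0$, gives
\[
-\int_0^1 |y|\,|u''| = -y'(1) u(1) - \int_0^1 s \sgn(\xi(s))\, u(s)\, ds + 3.13 \sum_{j \geq 1} (-49)^{-j} u(s_j).
\]
The first term on the right is at least $-\varepsilon$.
The second, including its sign, is at least $\int_0^1 s|\xi| - \int_0^1 s|g| \geq -\varepsilon$.
By~\eqref{eq:contact} we have $(-1)^j u(s_j) \geq -\varepsilon$, so the third is also at least $-\varepsilon$.
Thus $\int_0^1 |y|\,|u''| \leq 3 \varepsilon$.

For $0 < \tau \leq 1$, the subset of $[0,1]$ on which $|y| \leq \tau$ has measure
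\[
O\Big(\sum_{j \geq 1} \min(7^{-j},\, 49^j \tau)\Big) = O(\tau^{1/3}).
\]
As $|u''| \leq 2$, we get $\int_0^1 |u''| \leq 3\varepsilon/\tau + O(\tau^{1/3})$.
Take $\tau = \varepsilon^{3/4}$ and use $u'(0) = 0$.
\end{proof}

We now impose these conditions on each column of the grid, in the variable $s = b/a$.
Let $\eta$ be the function with $\eta'' = |\xi|$ and $\eta(0) = \eta'(0) = 0$.
Then
\[
\eta'(1) = \int_0^1 |\xi(s)|\, ds, \qquad \eta'(1) - \eta(1) = \int_0^1 s |\xi(s)|\, ds.
\]
By~\eqref{eq:xi}, both integrals are sums of geometric series with rational terms.
So the polynomials
\[
p_1 = \xi(1)\, a^{18} + \xi'(1)\, a^{17} (b - a), \qquad p_2 = \eta(1)\, a^{20} + \eta'(1)\, a^{19} (b - a)
\]
have rational coefficients.
The \emph{clock constraints} on three fields $U, V, W$ are as follows.
\begin{align}
|\Delta_2^2 U| &\leq [a^{16}], \tag{C1} \\
|U| &\leq \tfrac{9}{32} [a^{16} b^2], \tag{C2} \\
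|U - [p_1]| &\leq \spn{a^{16} (b - a)^2}, \tag{C3} \\
|X_2 U| &\leq \Delta_2^2 W + \spn{a^{16}}, \tag{C4} \\
|W| &\leq \spn{a^{16} b^4}, \tag{C5} \\
|W - [p_2]| &\leq \spn{a^{16} (a^2 + b^2) (b - a)^2}, \tag{C6} \\
|V - \Delta_2 U| &\leq \spn{a^{16}}. \tag{C7}
\end{align}
The common factor $a^{16}$ gives $V$ the right size for Lemma~\ref{lem:sample}.

\begin{lem}\label{lem:clock}
\leavevmode
\begin{enumerate}[(i)]
\item Every solution of the clock constraints on $\N^2$ satisfies
\[
V(a,b) = a^{17} \big(\xi'(b/a) + O(a^{-1/4})\big)
\]
as $a \to \infty$, uniformly for $0 \leq b \leq a$.
\item The clock constraints can be satisfied on $\Z^2$ with $V(a,b) = a^{17} \xi'(b/a)$ for $a \neq 0$ and $V(0,b) = 0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix a large $a$.
The right side of (C1) is a number $A = a^{16}(1 + O(1/a))$ that does not depend on $b$.
Define $g$ on $[0,1]$ by
\[
g(0) = g'(0) = 0, \qquad g''(s) = \Delta_2^2 U(a, \lfloor as \rfloor)/A.
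\]
Then $|g''| \leq 1$.
By (C2), $U(a,0)$ and $U(a,1)$ are $O(a^{16})$.
Summing once and twice over $b$ therefore gives, for $0 \leq b \leq a$,
\begin{equation}\label{eq:interp}
\Delta_2 U(a,b) = a^{17} \big(g'(b/a) + O(1/a)\big), \qquad U(a,b) = a^{18} \big(g(b/a) + O(1/a)\big).
\end{equation}
Now (C2) yields $|g(s)| \leq \frac{9}{32} s^2 + O(1/a)$ on $[0,1]$, and (C3) at $b = a$ yields $g(1) = \xi(1) + O(1/a)$.

By (C5), $W(a,0) = O(a^{16})$.
By (C6), $W = [p_2] + O(a^{18})$ at $b = a$ and at $b = a + 1$.
Since $[p_2] - p_2$ has degree at most $19$, we obtain
\[
W(a,a) = \eta(1)\, a^{20} + O(a^{19}), \qquad \Delta_2 W(a,a) = \eta'(1)\, a^{19} + O(a^{18}).
\]
Multiply (C4) by $b + 1$, sum over $0 \leq b < a$, and sum by parts:
\begin{align*}
\sum_{b=1}^{a} b\, |U(a,b)| &\leq a\, \Delta_2 W(a,a) - W(a,a) + W(a,0) + O(a^{18}) \\
&= a^{20} \int_0^1 s |\xi(s)|\, ds + O(a^{19}).
\end{align*}
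By~\eqref{eq:interp}, the left side is $a^{20} \int_0^1 s |g(s)|\, ds + O(a^{19})$.
So Lemma~\ref{lem:stable} applies with $\varepsilon = O(1/a)$.
The claim follows from~\eqref{eq:interp} and (C7).

(ii) Put $U = a^{18} \xi(b/a)$ and $W = a^{20} \eta(b/a)$ for $a \neq 0$, and $U = W = 0$ for $a = 0$.
Regarding $b$ as a real variable, we have
\[
\partial_b U = V, \qquad |\partial_b^2 U| \leq a^{16}, \qquad \partial_b^2 W = |U| \leq \tfrac{9}{32} a^{16} b^2.
\]
The polynomials $p_1$ and $p_2$ are the tangent lines of $U$ and $W$ at $b = a$.
All constraints other than (C4) now follow from Taylor's formula.
For (C4), note that
\[
\Delta_2^2 W(a,b) = \int_{-1}^1 (1 - |v|)\, |U(a, b + 1 + v)|\, dv \geq \left| \int_{-1}^1 (1 - |v|)\, U(a, b + 1 + v)\, dv \right|,
\]
and that the last integral differs from $U(a, b+1)$ by at most $a^{16}$.
\end{proof}

\section{From circle programs to periodic programs}\label{sec:grid}

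\propgrid*
\begin{proof}
\emph{The program.}
For each symbol $\theta \in \{1, \kappa, \varphi_1, \ldots, \varphi_n\}$ introduce a function $f_\theta$ of $a$.
For the constant symbol impose $f_1 = 1$.
Lemma~\ref{lem:product}, with the variables exchanged and with growth exponent $0$, provides a field that stands for $b^N f_\theta(a)$.
Let $G^N_{\theta, m, r}$ be a sample of order $N$ of this field along the curve $r b^m$.
We introduce only the finitely many samples used below, and we abbreviate $G^N_{\theta,1,1}$ to $G^N_\theta$.
The remaining constraints come in four groups.
\begin{enumerate}[(a)]
\item For each $\theta$, impose $G^{19}_{\theta, 1, \Lambda} = G^{19}_\theta$.
\item Impose the clock constraints.
Let $K$ be a sample of order $19$ of $V$ along $b^{9/8}$, and impose $K = G^{19}_\kappa$.
\item For each inequality~\eqref{eq:circle}, impose $\sum_j c_j\, G^{19}_{\theta_j, m_j, r_j} \leq 0$.
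\item Use Lemma~\ref{lem:product}, with growth exponents $14$, $12$ and $10$, to form fields that stand for
\[
a^4\, G^{14}_1, \qquad a^6\, G^{12}_{\varphi_1}, \qquad a^8\, G^{10}_{\varphi_2}.
\]
Let $H_0, H_1, H_2$ be samples of order $19$ of these fields along $b^{9/8}$.
With a new field $S$ and a new function $M$ of $a$, impose
\begin{equation}\label{eq:littleo}
0 \leq S \leq H_0, \qquad H_1 - H_2 \leq \Delta_1 S + M.
\end{equation}
\end{enumerate}

(i) $\implies$ (ii).
Take a solution of the circle program.
For $\theta \neq 1$, put $f_\theta(a) = \theta(\ell(a))$ for $a \geq 1$ and $f_\theta(a) = 0$ for $a \leq 0$.
Use part (ii) of Lemmas~\ref{lem:product}, \ref{lem:sample} and~\ref{lem:clock} for the other fields.
All samples then vanish for $b \leq 0$, so we only need their values for $b \geq 1$.

For $G^N_{\theta,m,r}$, Lemma~\ref{lem:sample} applies with $h_b(z) = \theta(\ell(z r b^m))$ and gives
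\[
G^N_{\theta,m,r}(b) = b^N \theta\big(m \ell(b) + \ell(r)\big).
\]
So (a) and (c) hold.
For $K$ we have $V(a,b) = a^{16}\, b\, \kappa(\log_{49}(a/b))$.
The lemma applies with $q = 8$ and $h_b(z) = z^{16} \kappa(\ell(b) + \log_{49} z)$, and gives $K(b) = b^{19} \kappa(\ell(b))$.
So (b) holds.
In (d) it applies with $h_b(z)$ equal to $z^4 b^{-1/2}$, $z^6 b^{-1/4} \varphi_1(\ell(b))$ and $z^8 \varphi_2(\ell(b))$.
Writing $\Theta(L,t) = L \varphi_1(t) - L^2 \varphi_2(t)$, we get
\begin{equation}\label{eq:H}
H_0(b) = b^{37/2}, \qquad H_1(b) - H_2(b) = b^{37/2}\, \Theta\big(b^{1/4}, \ell(b)\big).
\end{equation}
Choose a strictly increasing function $\sigma \colon \Z \to (0,1)$, and put
\[
S(a,b) = \sigma(a) H_0(b), \qquad M(a) = \sup_{b \in \Z} \Big( H_1(b) - H_2(b) - \big(\sigma(a+1) - \sigma(a)\big) H_0(b) \Big).
\]
Each supremum is finite by~\eqref{eq:decay}, and~\eqref{eq:littleo} holds.

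(ii) $\implies$ (iii) is immediate by restriction.

(iii) $\implies$ (i).
Take a solution on $\N^2$.
By part (i) of Lemmas~\ref{lem:product} and~\ref{lem:sample}, for large $b$ we have
\begin{equation}\label{eq:Gf}
G^N_{\theta,m,r}(b) = b^N \big(f_\theta(a) + O(1/b)\big) \qquad \text{whenever } |a - r b^m| \leq 1.
\end{equation}
Taking $m = r = 1$ and $a \in \{b, b+1\}$ gives $f_\theta(b+1) = f_\theta(b) + O(1/b)$.
By (a), we also have $f_\theta(\Lambda b) = f_\theta(b) + O(1/b)$.
Hence $f_\theta(\lceil \Lambda y \rceil) = f_\theta(\lceil y \rceil) + O(1/y)$ for real $y \geq 1$.
It follows that the limit
\[
\hat\theta(t) = \lim_{j \to \infty} f_\theta\big(\lceil \Lambda^{t + j} \rceil\big)
\]
exists and has period $1$, and that $f_\theta(a) = \hat\theta(\ell(a)) + O(1/a)$.
Summing the estimate for $f_\theta(b+1) - f_\theta(b)$ shows that $\hat\theta$ is Lipschitz.
So~\eqref{eq:Gf} becomes
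\begin{equation}\label{eq:Gtheta}
G^N_{\theta,m,r}(b) = b^N \Big(\hat\theta\big(m \ell(b) + \ell(r)\big) + O(1/b)\Big).
\end{equation}
We claim that $\hat\varphi_1, \ldots, \hat\varphi_n$ solve the circle program.
We will use that every point of $\R/\Z$ is a limit of $\ell(b)$ along some sequence of integers $b \to \infty$.

Clearly $\hat 1 = 1$.
To identify $\hat\kappa$, let $a = \lceil b^{9/8} \rceil$.
Then $a^{17 - 1/4} = O(b^{603/32}) = o(b^{19})$.
So Lemmas~\ref{lem:sample} and~\ref{lem:clock} give
\[
K(b) = a^{16}\, b\, \kappa\big(\log_{49}(a/b)\big) + o(b^{19}) = b^{19} \big(\kappa(\ell(b)) + o(1)\big).
\]
By (b) and~\eqref{eq:Gtheta}, we conclude that $\hat\kappa = \kappa$.
Now (c) and~\eqref{eq:Gtheta} show that all inequalities~\eqref{eq:circle} hold.
In particular $\hat\varphi_2 \geq 0$.

It remains to prove the decay condition.
Let $\Theta$ be formed from $\hat\varphi_1$ and $\hat\varphi_2$.
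By~\eqref{eq:Gtheta} and part (i) of Lemmas~\ref{lem:product} and~\ref{lem:sample}, both equations in~\eqref{eq:H} hold up to an error $O(b^{18})$.
For any integer $A \geq 1$, summing~\eqref{eq:littleo} over $0 \leq a < A$ gives
\[
A \big(H_1(b) - H_2(b)\big) \leq H_0(b) + \sum_{a < A} M(a).
\]
Divide by $A b^{37/2}$, let $b \to \infty$, and then let $A \to \infty$.
We obtain
\begin{equation}\label{eq:limsup}
\limsup_{b \to \infty} \Theta\big(b^{1/4}, \ell(b)\big) \leq 0.
\end{equation}
Changing $b$ by at most $1$ changes this expression by $O(b^{-1/2})$, so~\eqref{eq:limsup} also holds for real $b$.
Given $L$ and $t$, choose a real $b$ with $\ell(b) \equiv t \pmod 1$ such that $L' = b^{1/4}$ lies in $[7^{-4} L, L]$.
Since $\hat\varphi_2 \geq 0$, we have
\[
\Theta(L, t) \leq \frac{L}{L'}\, \Theta(L', t) \leq 7^4 \max\big(\Theta(b^{1/4}, \ell(b)),\, 0\big).
\]
So~\eqref{eq:decay} follows from~\eqref{eq:limsup}.
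\end{proof}

\section{Two neighbouring problems}\label{sec:neighbours}

We finish with the two easier facts mentioned in the introduction.
A periodic program can be infeasible although all its finite subsystems are feasible; an example is $F \geq 0$, $\Delta_1 F = -1$.
The next proposition shows that the undecidability in Theorem~\ref{thm:main} comes entirely from this failure of compactness.

Let $\A = \R[X_1, \ldots, X_k]$, and let $\A^+$ be the set of polynomials in $\A$ with non-negative coefficients.
We use the following result of Dong~\cite[Proposition~10]{dong}, which builds on~\cite{emt}: given generators with rational coefficients of a submodule of $\A^n$, one can decide whether the submodule meets $(\A^+ \setminus \{0\})^n$.

\begin{prop}\label{prop:finite}
Given $k$ and a periodic program~\eqref{eq:program}, one can decide whether each of its finite subsystems on $\N^k$ is feasible.
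\end{prop}
\begin{proof}
Write $\boldsymbol 1 = (1, \ldots, 1)$.
By Farkas' lemma, some finite subsystem is infeasible if and only if there are $y_1, \ldots, y_m \in \A^+$ with $\sum_j y_j P_{ji} = 0$ for all $i$ and $\sum_j c_j y_j(\boldsymbol 1) < 0$.
Equivalently, the module
\[
\mM = \Big\{ (y_0, \ldots, y_m) \in \A^{m+1} \;\Big|\; \sum_{j=1}^m y_j P_{ji} = 0 \text{ for all } i, \ \ y_0(\boldsymbol 1) + \sum_{j=1}^m c_j y_j(\boldsymbol 1) = 0 \Big\}
\]
contains an element of $(\A^+)^{m+1}$ with $y_0 \neq 0$.
Enumerate the possible supports $I \ni 0$ of this element.
The last equation defining $\mM$ expresses membership in the ideal $(X_1 - 1, \ldots, X_k - 1)$.
So Gr\"obner bases give generators of the submodule of elements of $\mM$ that vanish outside $I$.
Apply the quoted result to this submodule of $\A^I$.
\end{proof}

Finally, the problem of~\cite{dong} becomes undecidable when a single update is exempt from the commutativity assumption.

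\begin{prop}\label{prop:noncomm}
Given invertible rational matrices $A_0, A_1, \ldots, A_k$, of which $A_1, \ldots, A_k$ commute, and a rational polyhedral cone $\mC$, it is undecidable whether $\mC$ contains the orbit of a non-zero vector under the monoid that they generate.
\end{prop}
\begin{proof}
Let $Q \in \Z[n_1, \ldots, n_k]$ be non-constant and put $f = Q^2 - 1$.
Then $f \geq 0$ on $\N^k$ if and only if $Q$ has no zero in $\N^k$, which is undecidable~\cite{mat}.
Consider pairs $(g, z)$, where $z \in \R$ and $g$ is a real polynomial of degree at most $\deg f$.
Let $\|g\|$ be the largest absolute value of a coefficient of $g$.
Define
\begin{gather*}
A_0(g,z) = \big(\tfrac12 (g + z f),\, z\big), \qquad A_i(g,z) = \big(\tau\, g(\cdot + \be_i),\, z\big) \quad (1 \leq i \leq k), \\
\mC = \big\{ (g,z) \;\big|\; g(\boldsymbol 0) \geq 0, \ \|g\| \leq z \|f\| \big\},
\end{gather*}
where $\tau > 0$ is rational and so small that $A_1, \ldots, A_k$ do not increase $\|g\|$.
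If $f \geq 0$ on $\N^k$, then every pair $(g, 1)$ in the orbit of $(f,1)$ has $g \geq 0$ on $\N^k$ and $\|g\| \leq \|f\|$, so it lies in $\mC$.
Conversely, suppose the orbit of $\bv = (g,z) \neq 0$ lies in $\mC$.
Then $z > 0$ and $A_0^j \bv \to z (f, 1)$ as $j \to \infty$.
As $\mC$ is a closed cone, it contains the orbit of $(f,1)$.
Applying $A_1^{n_1} \cdots A_k^{n_k}$ to $(f,1)$ shows that $f(n_1, \ldots, n_k) \geq 0$.
\end{proof}

\section{Conclusion and future work}

We have shown that feasibility of periodic linear programs on $\N^k$, which is decidable for $k = 1$, is $\Sigma^1_1$-complete for $k = 2$.
Convexity and commutativity together therefore do not make termination decidable, although they do suffice for the question about finite boxes.
Our reduction uses non-deterministic updates throughout, and it says nothing about commuting matrices with a polyhedral guard.
We have not tried to keep the dimension $d$ small, and it would be interesting to know for which $d$ the problem is decidable.
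Another open case is that of polyhedral cones $\mR_1, \ldots, \mR_k$, where one asks for a non-zero solution.
Our constraints use a constant term to fix the leading coefficients of polynomials, so the proof does not apply to that case as it stands.

\end{document}
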